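\documentclass[11pt]{article}
\usepackage{hyperref}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\YES}{\mathsf{YES}}
\newcommand{\NO}{\mathsf{NO}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{{\bf A Simple Proof of the Hardness of\\ Low-Rank Matrix Completion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Low-rank matrix completion is the task of choosing the missing entries of a real matrix so as to make its rank small. Chawin and Haviv (2025) proved that it is $\NP$-hard to tell whether a partial matrix has a positive semi-definite completion of rank $d$, or every positive semi-definite matrix that matches its entries to within $\eps$ has rank $\Omega(\frac{d}{\eps^2 \log(1/\eps)})$. They proved the same for completions with bounded entries.

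We give a short proof of both results, which yields a gap of $d$ versus $2^{d/2}$ already for $\eps=\frac17$. The reduction maps a graph to its signed incidence matrix, and one volume estimate gives both completeness and soundness. The only result we cite in the proof is Huang's 2013 theorem on graph coloring, on which the original proof also rests. For the positive semi-definite case, we add a second short proof that does not depend on the PCP theorem.
\end{abstract}

\section{Introduction}

A partial matrix is a real matrix in which some entries are hidden and marked by $\perp$. In low-rank matrix completion, one seeks a matrix of small rank that matches the revealed entries, exactly or approximately. Applications in statistics and learning often ask in addition that the solution be positive semi-definite or have bounded entries. When enough entries of an incoherent low-rank matrix are revealed at random, convex programming recovers it, as shown by Cand\`es and Recht~\cite{CR09}.

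For worst-case inputs the problem is hard. Peeters~\cite{Peeters96} and Eisenberg-Nagy, Laurent, and Varvitsiotis~\cite{ELV13} proved the $\NP$-hardness of exact versions. Hardt, Meka, Raghavendra, and Weitz~\cite{HMRW14} allowed slack in both the rank and the entries. They obtained $\NP$-hardness for rank $d$ versus $2d$ in the positive semi-definite case, with an error polynomially small in $d$, and conditional hardness in the bounded case. In 2025, Chawin and Haviv~\cite{CH25}, building on~\cite{CH23}, proved $\NP$-hardness in both cases with much larger gaps and errors. Their results are the subject of this paper.

Recent preprints of Fei, Minzer, and Wang~\cite{FMW26} and of OpenAI~\cite{OpenAI26} show that it is $\NP$-hard to color a $3$-colorable graph with any constant number of colors. This is the hypothesis of the conditional reductions in~\cite{HMRW14,CH25}, which therefore give hardness for every constant gap. In particular, the theorems of~\cite{CH25} and those below follow from these preprints. That route, however, passes through the solution of a long-standing open problem, and we make no use of it.

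\subsection{Our Contribution}

Call a matrix $B$ an {\em $\eps$-completion} of a partial matrix $A$ if $|A_{i,j}-B_{i,j}| \leq \eps$ at every revealed entry of $A$, and a {\em completion} if this holds with $\eps=0$. We write $\|B\|_\infty$ for the largest absolute value of an entry of $B$, and $\mu(B)$ for its coherence (see Section~\ref{sec:linear}). The following two problems are those of~\cite{CH25}. In both, $d<g$ are positive integers and the input $A$ is square.

\begin{definition}[The $(d,g,\eps)$-PSD-Completion Problem]
Given a partial matrix $A$ with revealed entries in $[-1,1]$, decide which of the following holds.
\begin{itemize}
\item $\YES$: $A$ has a positive semi-definite completion $B$ of rank at most $d$ with $\mu(B)=1$.
\item $\NO$: All positive semi-definite $\eps$-completions of $A$ have rank at least $g$.
\end{itemize}
\end{definition}

\begin{definition}[The $(d,g,\eps,\theta)$-Completion Problem]
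Given a partial matrix $A$ with revealed entries in $[-\theta,\theta]$, decide which of the following holds.
\begin{itemize}
\item $\YES$: $A$ has a completion $B$ of rank at most $d$ with $\|B\|_\infty \leq \theta$ and $\mu(B)=1$.
\item $\NO$: All $\eps$-completions $B$ of $A$ with $\|B\|_\infty \leq \theta$ have rank at least $g$.
\end{itemize}
\end{definition}

The main results of Chawin and Haviv~\cite[Theorems~1.2, 1.3, 1.5, and~1.6]{CH25} state that, for a small constant $c_0 \in (0,1)$ and all large $d$, both problems are $\NP$-hard in each of two regimes:
\begin{enumerate}
\item[(a)] $\eps \in [2^{-O(d)},\frac17]$, $\theta \in [1,2^{2^{O(d)}}]$, and $g \leq c_0 \cdot \frac{d}{\eps^2 \log(1/\eps)}$;
\item[(b)] $\eps \in [0,2^{-\Omega(d)}]$, $\theta \in [1,2^{2^{o(d)}}]$, and $g \leq 2^{(1-o(1)) \cdot d/2}$.
\end{enumerate}
We give a short proof of the following stronger statement.

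\begin{theorem}\label{thm:main}
Let $d$ be a sufficiently large integer, let $\eps \in [0,\frac17]$ and $\theta \geq 1$, and let $g>d$ be an integer with
\[ g \cdot \eps^2 \leq d \qquad \mbox{or} \qquad g \leq 2^{d/2}. \]
Then $(d,g,\eps)$-PSD-Completion and $(d,g,\eps,\theta)$-Completion are both $\NP$-hard.
\end{theorem}

\noindent
The first alternative contains regime~(a), and the second contains regime~(b). The second also shows that the exponential gap, which~\cite{CH25} obtains for exponentially small error, holds for constant error.

The proof in~\cite{CH25} combines the coloring hardness of Krokhin, Opr\v{s}al, Wrochna, and \v{Z}ivn\'y~\cite{KOWZ23} with line digraphs and the Poljak--R\"odl theorem~\cite{PR81}, Alon's bounds for perturbed identity matrices~\cite{Alon03}, a factorization derived from John's theorem, and an intermediate graph problem. We need none of these. Our one external ingredient is the older theorem of Huang~\cite{Huang13}, from which the result of~\cite{KOWZ23} is itself derived. The machinery of~\cite{CH25} also yields hardness results for graph parameters, such as the $\eps$-orthogonality dimension, which we do not address.

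For the positive semi-definite problem, we give a second, independent proof that reaches every gap.

\begin{theorem}\label{thm:psd}
For all integers $g>d \geq 5$ and every $\eps \in [0,\frac17]$, the $(d,g,\eps)$-PSD-Completion problem is $\NP$-hard.
\end{theorem}

\noindent
This proof starts from the theorem of Dinur, Regev, and Smyth~\cite{DRS05} on hypergraph coloring. Wrochna~\cite{Wrochna22} derived that theorem, in a short note, from Lov\'asz's theorem on Kneser graphs and a combinatorial result of Barto and Kozik~\cite{BK22}. Theorem~\ref{thm:psd} thus has a proof that avoids the PCP theorem altogether.

\subsection{Proof Technique}

The coloring reductions of~\cite{HMRW14,CH25} encode a graph by placing ones on the diagonal and zeros at the edges. A $k$-coloring then gives a completion of rank $k$, while a completion of rank $r$ gives a coloring with exponentially many colors in $r$. This mismatch consumes the exponential gap of~\cite{KOWZ23}, and the main work in~\cite{CH25} is to overcome it using line digraphs.

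We choose an encoding that has no such mismatch. Each edge $uv$ gets a column of its own, with $+\gamma$ in row $u$ and $-\gamma$ in row $v$, where $\gamma=\frac16$, say. All that this column demands is that the rows of $u$ and $v$ be far apart. A ball in dimension $r$ holds $2^{\Theta(r)}$ well-separated points, so the least rank of a completion is $\Theta(\log \chi(G))$, with or without an error of $\frac17$. Huang's gap of $k$ versus $2^{\Omega(k^{1/3})}$ colors thus becomes a gap of $O(\log k)$ versus $\Omega(k^{1/3})$ in the rank.

Several of the ingredients have precedents. Rounding a low-rank completion to a net to obtain a coloring, and taking cyclically shifted copies to control the coherence, both come from~\cite{HMRW14} and are also used in~\cite{CH25}. Representing colors by distant unit vectors is the idea of vector coloring~\cite{KMS98}. The logarithmic behavior is a geometric analogue of the fact that $\lceil \log \chi(G) \rceil$ cuts are necessary and sufficient to cover the edges of $G$~\cite{HHM77}. The simplification here comes from the choice of the partial matrix.

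\subsection{Outline}

Section~\ref{sec:prel} proves two elementary lemmas. Section~\ref{sec:incidence} relates completions of the incidence matrix to the chromatic number. Section~\ref{sec:hard} deduces Theorem~\ref{thm:main}, and then gives the separate proof of Theorem~\ref{thm:psd}.

\section{Preliminaries}\label{sec:prel}

Logarithms are to base $2$, and $\chi(G)$ is the chromatic number of a graph $G$.

\subsection{Linear Algebra}\label{sec:linear}

Let $B$ be a symmetric $n \times n$ matrix of rank $r \geq 1$, and let $P$ be the orthogonal projection onto its column space. The {\em coherence} of $B$ is $\mu(B)=\frac{n}{r} \max_i \|Pe_i\|^2 = \frac{n}{r} \max_i P_{i,i}$.

A {\em realization} in $\R^d$ of an $n \times n$ partial matrix $A$ is a list of unit vectors $x_1,\ldots,x_n \in \R^d$ whose Gram matrix is a completion of $A$. Let $A^{(d)}$ be the $dn \times dn$ partial matrix that has $d$ copies of $A$ as its diagonal blocks and is hidden elsewhere.

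\begin{lemma}\label{lemma:coherence}
If $A$ has a realization in $\R^d$, then $A^{(d)}$ has a positive semi-definite completion $B$ of rank $d$ with $\|B\|_\infty \leq 1$ and $\mu(B)=1$.
\end{lemma}

\begin{proof}
Rotate the realization so that $S=\sum_i x_i x_i^t$ is diagonal. Its trace is $n$. In the $j$th block, use the vectors $x_i$ with their coordinates shifted cyclically by $j$. Let $X$ be the $dn \times d$ matrix with these unit vectors as rows. Then $B=XX^t$ is a completion of $A^{(d)}$ with $\|B\|_\infty \leq 1$. Summing the $d$ cyclic shifts of $S$ gives $X^tX=nI$. Hence $B$ has rank $d$ and $P=B/n$, so $\mu(B)=\frac{dn}{d} \cdot \frac1n=1$.
\end{proof}

\subsection{Nets}

We use the standard volume estimate in both directions, and for an arbitrary norm.

\begin{lemma}\label{lemma:net}
Let $\theta,\eta>0$. The closed ball of radius $\theta$ in an $r$-dimensional real normed space contains a set $N$ with
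\[ (\theta/\eta)^r \leq |N| \leq (1+2\theta/\eta)^r, \]
such that the points of $N$ are at pairwise distances at least $\eta$, and each point of the ball is at distance less than $\eta$ from a point of $N$.
\end{lemma}

\begin{proof}
Take any subset of the ball with pairwise distances at least $\eta$. The open balls of radius $\eta/2$ around its points are disjoint and lie in a ball of radius $\theta+\eta/2$, so by volume it has at most $(1+2\theta/\eta)^r$ points. Let $N$ be a largest such subset. The open balls of radius $\eta$ around its points cover the ball of radius $\theta$, whence $|N| \cdot \eta^r \geq \theta^r$.
\end{proof}

\section{Signed Incidence Matrices of Graphs}\label{sec:incidence}

\begin{definition}
Let $G=(V,E)$ be a graph whose edges are oriented arbitrarily, and let $\gamma \in (0,\frac12)$. The partial matrix $A=A_{G,\gamma}$ has rows and columns indexed by $V \cup E$. Its diagonal entries are $1$, and for each edge $e=(u,v)$,
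\[ A_{u,e}=A_{e,u}=\gamma, \qquad A_{v,e}=A_{e,v}=-\gamma. \]
All other entries are hidden.
\end{definition}

The next two lemmas pass from colorings to completions and back.

\begin{lemma}\label{lemma:complete}
If $d \geq 3$ and $\chi(G) \leq (\frac{1}{2\gamma})^{d-1}$, then $A_{G,\gamma}$ has a realization in $\R^d$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:net}, the Euclidean unit ball of $\R^{d-1}$ contains $\chi(G)$ points at pairwise distances at least $2\gamma$. Append a coordinate to each to make it a unit vector in $\R^d$. This does not decrease distances. Use these vectors as the colors of a proper coloring $v \mapsto x_v$ of $G$.

For an edge $e=(u,v)$, let $w=x_u-x_v$. Then $\|w\| \geq 2\gamma$ and $\langle w,x_u \rangle=-\langle w,x_v \rangle=\|w\|^2/2$. So the vector $y=2\gamma w/\|w\|^2$ has norm at most $1$, and its inner products with $x_u$ and $x_v$ are $\gamma$ and $-\gamma$. Since $d \geq 3$, we can add to $y$ a vector orthogonal to both $x_u$ and $x_v$ so that the sum is a unit vector. Take this sum as $x_e$.
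\end{proof}

\begin{lemma}\label{lemma:sound}
Let $\eps \in [0,\gamma)$. If $A_{G,\gamma}$ has an $\eps$-completion $B$ of rank $r$ with $\|B\|_\infty \leq \theta$, then
\[ \chi(G) \leq \Big(1+\frac{2\theta}{\gamma-\eps}\Big)^r. \]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma:net} with $\eta=\gamma-\eps$ to the row space of $B$, equipped with the maximum norm. Color each vertex by a point of $N$ at distance less than $\eta$ from its row. Rows of vertices with the same color are at distance less than $2\eta$. For an edge $e=(u,v)$, however, $B_{u,e}-B_{v,e} \geq 2\eta$. The coloring is therefore proper.
\end{proof}

\section{Hardness Results}\label{sec:hard}

\subsection{Reduction from Graph Coloring}

In the {\em $(k_1,k_2)$-Coloring} problem, one must distinguish graphs with $\chi(G) \leq k_1$ from graphs with $\chi(G) \geq k_2$.

\begin{theorem}[\cite{Huang13}]\label{thm:Huang}
There is a constant $c>0$ such that $(k,\lceil 2^{c k^{1/3}} \rceil)$-Coloring is $\NP$-hard for all sufficiently large integers $k$.
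\end{theorem}

\begin{lemma}\label{lemma:reduction}
Let $g>d \geq 3$ be integers, let $\gamma \in (0,\frac12)$ be rational, and let $\eps \in [0,\gamma)$ and $\theta \geq 1$. If
\[ k_1 \leq \Big(\frac{1}{2\gamma}\Big)^{d-1} \qquad \mbox{and} \qquad k_2 \geq \Big(1+\frac{4}{\gamma-\eps}\Big)^{g}, \]
then $(k_1,k_2)$-Coloring reduces in polynomial time to $(d,g,\eps)$-PSD-Completion and to $(d,g,\eps,\theta)$-Completion.
\end{lemma}

\begin{proof}
Given $G$, form $M=A_{G,\gamma}^{(d)}$. If $\chi(G) \leq k_1$, then by Lemmas~\ref{lemma:complete} and~\ref{lemma:coherence}, $M$ has a positive semi-definite completion of rank $d$ and coherence $1$ with entries in $[-1,1]$. If $\chi(G) \geq k_2$, then every $\eps$-completion of $M$ with entries in $[-2,2]$ has rank at least $g$, by Lemma~\ref{lemma:sound} applied to its first diagonal block.

For PSD-Completion, output $M$. This is correct because a positive semi-definite $\eps$-completion $B$ of $M$ has $|B_{i,j}| \leq \sqrt{B_{i,i}B_{j,j}} \leq 1+\eps \leq 2$.

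For Completion, output $sM$, where $s=\lfloor \theta \rfloor$. In the $\YES$ case, multiply the completion above by $s$. In the $\NO$ case, note that if $B$ is an $\eps$-completion of $sM$ with $\|B\|_\infty \leq \theta$, then $B/s$ is an $\eps$-completion of $M$ with entries in $[-2,2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For an integer $m \geq 3$, put $\gamma=\frac{1}{2m}$ and $k_1=m^{d-1}$. If $\eps \leq \frac{3}{7m}$, then $1+\frac{4}{\gamma-\eps} \leq 57m$. By Theorem~\ref{thm:Huang} and Lemma~\ref{lemma:reduction}, it is thus enough to find $m \geq 3$ with
\[ \eps \leq \frac{3}{7m} \qquad \mbox{and} \qquad g \cdot \log(57m) \leq c \cdot m^{(d-1)/3}. \]
If $g \leq 2^{d/2}$, then $m=3$ works for all large $d$, since $3^{1/3}>2^{1/2}$. Otherwise, $g>2^{d/2} \geq d^3$ and $\eps \leq \sqrt{d/g} \leq g^{-1/3}$. Then $m=\lfloor g^{1/4} \rfloor$ works, since for large $g$ we have $g^{-1/3} \leq \frac{3}{7m}$ and $g \cdot \log(57m) \leq c \cdot m^5$.
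\end{proof}

\begin{remark}
The result of~\cite{KOWZ23}, on which~\cite{CH25} relies, implies that $(k,\lceil 2^{k/2} \rceil)$-Coloring is $\NP$-hard for $k \geq 4$. Using it with $m=3$ improves the bound $2^{d/2}$ in Theorem~\ref{thm:main} to $3^{d-1}/16$. It also makes the scaling by $\lfloor \theta \rfloor$ unnecessary whenever $g \cdot \log(85\theta) \leq 3^{d-1}/2$, as Lemma~\ref{lemma:sound} then applies directly to $M$. For large $d$, this covers all $g \leq 2^{d/2}$ and $\theta \leq 2^{2^d}$.
\end{remark}

\subsection{Reduction from Hypergraph Coloring}

A coloring of the vertices of a hypergraph is proper if no hyperedge is monochromatic.

\begin{theorem}[\cite{DRS05}]\label{thm:DRS}
For every integer $k \geq 2$, it is $\NP$-hard to distinguish $2$-colorable $3$-uniform hypergraphs from those that are not $k$-colorable.
\end{theorem}

The reduction rests on an identity familiar from semi-definite relaxations of this problem: three signs $\sigma_0,\sigma_1,\sigma_2 \in \{\pm 1\}$ that are not all equal satisfy $\sigma_0\sigma_1+\sigma_1\sigma_2+\sigma_2\sigma_0=-1$.

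\begin{proof}[Proof of Theorem~\ref{thm:psd}]
Let $H=(V,E)$ be a $3$-uniform hypergraph, and write each hyperedge as $e=(e_0,e_1,e_2)$, with indices in $\Z_3$. Let $A$ be the partial Gram matrix of vectors $x_{v,i}$ and $y_{e,j}$, for $v \in V$, $e \in E$, and $i,j \in \Z_3$, that has ones on the diagonal and prescribes
\begin{align*}
\langle x_{v,i},x_{v,j} \rangle=0, \quad \langle y_{e,i},y_{e,j} \rangle &= -\tfrac38 && \mbox{for } i \neq j,\\
\langle x_{e_{i+j},i},\, y_{e,j} \rangle &= \tfrac12 && \mbox{for all } i,j.
\end{align*}
The reduction outputs $A^{(d)}$.

Suppose that $\sigma:V \to \{\pm 1\}$ is a proper coloring. In $\R^d$, choose orthonormal vectors $f_0,f_1,f_2$, and unit vectors $q_0,q_1,q_2$ orthogonal to them with pairwise inner products $-\frac12$. This is possible as $d \geq 5$. Put
\[ x_{v,i}=\sigma(v) f_i, \qquad y_{e,j}=\frac12 \Big( q_j+\sum_{i \in \Z_3} \sigma(e_{i+j}) f_i \Big). \]
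These are unit vectors. For $i \neq j$, the identity above gives $\langle y_{e,i},y_{e,j} \rangle=\frac14(-\frac12-1)=-\frac38$, and the other conditions are immediate. By Lemma~\ref{lemma:coherence}, $A^{(d)}$ is a $\YES$ instance.

Now suppose that $A^{(d)}$ is not a $\NO$ instance. Then there are vectors $x_{v,i},y_{e,j} \in \R^g$ that meet all the conditions of $A$ to within $\eps$. In particular, their norms are at most $2$. Take the set $N \subseteq \R^g$ of Lemma~\ref{lemma:net} with $\theta=2$ and $\eta=\frac{1}{1000}$, and color each vertex $v$ by a triple of points of $N$ within distance $\eta$ of $x_{v,0},x_{v,1},x_{v,2}$, respectively. This uses at most $k=4001^{3g}$ colors.

Assume that a hyperedge $e$ is monochromatic, and let $v=e_0$. For all $i$ and $j$, the vector $x_{v,i}$ is within $2\eta$ of $x_{e_{i+j},i}$, so $\langle x_{v,i},y_{e,j} \rangle \geq \frac12-\eps-4\eta$. The sums $x=\sum_i x_{v,i}$ and $y=\sum_j y_{e,j}$ therefore satisfy
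\[ \|x\|^2 \leq 3+9\eps, \qquad \|y\|^2 \leq \tfrac34+9\eps, \qquad \langle x,y \rangle \geq \tfrac92-9\eps-36\eta. \]
Since $\eps \leq \frac17$, we get
\[ \|x-y\|^2 \leq -\tfrac{21}{4}+36\eps+72\eta \leq -\tfrac{3}{28}+\tfrac{72}{1000}<0, \]
a contradiction. Hence $H$ is $k$-colorable, and Theorem~\ref{thm:DRS} finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon03}
N.~Alon.
\newblock Problems and results in extremal combinatorics---I.
\newblock {\em Discrete Math.}, 273:31--53, 2003.

\bibitem{BK22}
L.~Barto and M.~Kozik.
\newblock Combinatorial gap theorem and reductions between promise CSPs.
\newblock In {\em Proc. SODA}, pages 1204--1220, 2022.

\bibitem{CR09}
E.~J. Cand\`es and B.~Recht.
\newblock Exact matrix completion via convex optimization.
\newblock {\em Found. Comput. Math.}, 9(6):717--772, 2009.

\bibitem{CH23}
D.~Chawin and I.~Haviv.
\newblock Improved NP-hardness of approximation for orthogonality dimension and minrank.
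\newblock arXiv:2301.00732, 2023.

\bibitem{CH25}
D.~Chawin and I.~Haviv.
\newblock New hardness results for low-rank matrix completion.
\newblock arXiv:2506.18440, 2025.

\bibitem{DRS05}
I.~Dinur, O.~Regev, and C.~Smyth.
\newblock The hardness of 3-uniform hypergraph coloring.
\newblock {\em Combinatorica}, 25(5):519--535, 2005.

\bibitem{ELV13}
M.~Eisenberg-Nagy, M.~Laurent, and A.~Varvitsiotis.
\newblock Complexity of the positive semidefinite matrix completion problem with a rank constraint.
\newblock In {\em Discrete Geometry and Optimization}. Springer, 2013. arXiv:1203.6602.

\bibitem{FMW26}
Y.~Fei, D.~Minzer, and S.~Wang.
\newblock On the hardness of $4$-to-$1$ games with perfect completeness.
\newblock arXiv:2610.12378, 2026.

\bibitem{HHM77}
F.~Harary, D.~Hsu, and Z.~Miller.
\newblock The biparticity of a graph.
\newblock {\em J. Graph Theory}, 1(2):131--133, 1977.

\bibitem{HMRW14}
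M.~Hardt, R.~Meka, P.~Raghavendra, and B.~Weitz.
\newblock Computational limits for matrix completion.
\newblock In {\em Proc. COLT}, 2014. arXiv:1402.2331.

\bibitem{Huang13}
S.~Huang.
\newblock Improved hardness of approximating chromatic number.
\newblock In {\em Proc. APPROX--RANDOM}, 2013. arXiv:1301.5216.

\bibitem{KMS98}
D.~Karger, R.~Motwani, and M.~Sudan.
\newblock Approximate graph coloring by semidefinite programming.
\newblock {\em J. ACM}, 45(2):246--265, 1998.

\bibitem{KOWZ23}
A.~Krokhin, J.~Opr\v{s}al, M.~Wrochna, and S.~\v{Z}ivn\'y.
\newblock Topology and adjunction in promise constraint satisfaction.
\newblock {\em SIAM J. Comput.}, 52(1):38--79, 2023.

\bibitem{OpenAI26}
OpenAI.
\newblock Hardness of finding large independent sets in three-colorable graphs.
\newblock Preprint, \url{https://github.com/openai/math}, September 2026.

\bibitem{Peeters96}
R.~Peeters.
\newblock Orthogonal representations over finite fields and the chromatic number of graphs.
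\newblock {\em Combinatorica}, 16(3):417--431, 1996.

\bibitem{PR81}
S.~Poljak and V.~R\"odl.
\newblock On the arc-chromatic number of a digraph.
\newblock {\em J. Combin. Theory Ser. B}, 31(2):190--198, 1981.

\bibitem{Wrochna22}
M.~Wrochna.
\newblock A note on hardness of promise hypergraph colouring.
\newblock arXiv:2205.14719, 2022.

\end{thebibliography}

\end{document}
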